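\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\hk}{\hat\kappa}
\newcommand{\ua}{\underline a}
\newcommand{\oa}{\overline a}

\title[Morse index in the whole existence range]{The Morse index of nodal radial solutions to the H\'enon problem in the whole existence range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u_p$ be a radial solution with $m$ nodal zones to
\[
-\Delta u=|x|^\alpha|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
where $B$ is the unit ball of $\R^N$, $N\ge3$, $\alpha\ge0$ and $1<p<p_\alpha=\frac{N+2+2\alpha}{N-2}$. Amadori and Gladiali computed its Morse index $m(u_p)$ in an unspecified neighborhood of $p_\alpha$. We treat every exponent: for each spherical harmonic we find the number of negative eigenvalues up to an error bounded independently of $p$, of $m$ and of the harmonic. In particular
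\[
m(u_p)\asymp m\,\big(1+m(p_\alpha-p)\big)^{N-1}.
\]
We also prove the formula of Amadori and Gladiali on an explicit interval for every $m$. For large $m$ we show that it holds if and only if $p\ge p^\star_m$, where $p^\star_m=p_\alpha-L/m+O(m^{-5/3})$, and we identify $L$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the H\'enon problem
\begin{equation}\label{H}
\left\{\begin{array}{ll}
-\Delta u=|x|^\alpha|u|^{p-1}u\qquad&\text{in }B,\\
u=0&\text{on }\partial B,
\end{array}\right.
\end{equation}
in the unit ball of $\R^N$, with $N\ge3$ and $\alpha\ge0$. The case $\alpha=0$ is the Lane-Emden problem. If $1<p<p_\alpha=\frac{N+2+2\alpha}{N-2}$ and $m\ge1$, there is, up to the sign, exactly one radial solution $u_p$ with $m$ nodal zones (see \cite{AG} and the references there). Its Morse index $m(u_p)$ counts the negative Dirichlet eigenvalues of $-\Delta-p|x|^\alpha|u_p|^{p-1}$, and $u_p$ is nondegenerate when $0$ is not an eigenvalue. Separation of variables gives
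\[
m(u_p)=\sum_{j\ge0}N_j\,n_j,\qquad N_j=\frac{(N+2j-2)(N+j-3)!}{(N-2)!\,j!},
\]
where $n_j$ is the number of negative eigenvalues attached to one spherical harmonic of degree $j$.

The index is known in some limit regimes. Amadori and Gladiali \cite[Theorem 1.1]{AG} proved that
\begin{equation}\label{AGformula}
m(u_p)=\sum_{j=0}^{\lceil\alpha/2\rceil}N_j+(m-1)\sum_{j=0}^{1+[\alpha/2]}N_j
\end{equation}
for $p$ close to $p_\alpha$, where $[\,\cdot\,]$ and $\lceil\,\cdot\,\rceil$ are the floor and the ceiling. The case $\alpha=0$ is due to De Marchis, Ianni and Pacella \cite{DIP}. Both proofs use a blow-up analysis with $m$ fixed, so they do not tell how close $p$ has to be, nor what replaces \eqref{AGformula} further away. The limit $p\to1$ was studied by Amadori \cite{A1}, and the comparison of the two ends yields bifurcation \cite{A2}. For $\alpha\to\infty$ see K\"ubler and Weth \cite{KW} and da Silva and Moreira dos Santos \cite{SS}. For general $p$ there are the lower bounds of \cite{AG2}, which are linear in $m$, and those of Du \cite{Du} for the positive solution.

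Our aim is a formula for all $p$ and $m$. It is written in terms of a family of periodic functions. Put
\[
H=\frac{N-2}2,\qquad \e=\frac{p-1}2,\qquad \delta=H(p_\alpha-p)=2+\alpha-2\e H .
\]
For $a>0$ let $\eta_a$ solve
\[
\eta_a''=(H^2-q_a)\eta_a,\qquad q_a=(1+\e)(a+H^2)|\eta_a|^{p-1},\qquad \eta_a(0)=0,\quad \eta_a'(0)=\sqrt a .
\]
It oscillates between $-1$ and $1$, and we call $T(a)$ its first positive zero. Define
\begin{align*}
\sigma(a)&=4\int_0^1\sqrt{a(1-\eta^{p+1})+H^2(\eta^2-\eta^{p+1})}\,d\eta,\\
\tau(a)&=\int_0^a\Big(\e+\frac b{b+H^2}\Big)\frac{db}{\sigma(b)} .
\end{align*}
The function $\tau$ is an increasing bijection of $(0,\infty)$. For $\ka\ge H$ let $D(a,\ka)$ be the value at $T(a)$ of the solution to Hill's equation
\begin{equation}\label{hill}
\phi''=(\ka^2-p\,q_a)\phi
\end{equation}
with $\phi(0)=1$, $\phi'(0)=0$. Set $\theta(a,\ka)=\arccos D(a,\ka)$, with $\theta=0$ if $D>1$ and $\theta=\pi$ if $D<-1$, and
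\[
W(\ka)=\frac1{\pi\delta}\int_0^{m\delta}\theta\big(\tau^{-1}(t),\ka\big)\,dt .
\]

\begin{theorem}\label{teo:main}
Let $N\ge3$ and $\alpha\ge0$. There is $C=C(N,\alpha)$ such that
\begin{equation}\label{main1}
|n_j-W(H+j)|\le C
\end{equation}
for every $p\in(1,p_\alpha)$, $m\ge1$ and $j\ge0$. Moreover
\begin{gather}
\Big|m(u_p)-\sum_{j\ge0}N_j\,W(H+j)\Big|\le\frac Cm\,m(u_p),\label{main2}\\
\frac1C\le\frac{m(u_p)}{m\,\big(1+m(p_\alpha-p)\big)^{N-1}}\le C .\label{main3}
\end{gather}
\end{theorem}

The constant is uniform up to both ends of the range of $p$. The order of the error in \eqref{main1} is optimal, because $n_j$ jumps as $p$ varies while $W$ is continuous.

By \eqref{main3}, formula \eqref{AGformula} can hold only if $m(p_\alpha-p)$ is bounded. The next result is an explicit converse. Let
\[
d=1+\Big[\frac\alpha2\Big]-\frac\alpha2\in(0,1].
\]

\begin{theorem}\label{teo:explicit}
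For every $N\ge3$, $\alpha\ge0$ and $m\ge1$, the solution $u_p$ is nondegenerate and \eqref{AGformula} holds provided that
\begin{equation}\label{range}
0<p_\alpha-p\le\frac{d}{4m(N-2)}\sqrt{\frac{2+\alpha}{N+\alpha}}
\qquad\text{and}\qquad
p\ge1+\frac{4\lceil\alpha/2\rceil}{N-2}.
\end{equation}
\end{theorem}

For the Lane-Emden problem the second condition is void. When there are many nodal zones we find the exact range of validity. Take $p=p_\alpha$ in the definitions of $\eta_a$ and $\tau$. Let $a^\star$ be the unique $a$ for which \eqref{hill} with $\ka=H+2+[\alpha/2]$ has a positive periodic solution, and put $L=\tau(a^\star)/H$.

\begin{theorem}\label{teo:sharp}
There is $m_0=m_0(N,\alpha)$ such that for each $m\ge m_0$ there exists $p_m^\star\in(1,p_\alpha)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Formula \eqref{AGformula} holds for $p\in[p_m^\star,p_\alpha)$, and the Morse index is strictly larger for every $p\in(1,p^\star_m)$.
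\item The solution $u_p$ is degenerate at $p=p_m^\star$ and nondegenerate for $p>p_m^\star$.
\item $p_m^\star=p_\alpha-\dfrac Lm+O(m^{-5/3})$.
\end{enumerate}
\end{theorem}

For instance, if $N=4$ and $\alpha=0$, then $a^\star=3/2$, the periodic solution being $\eta_{a^\star}^2+1/3$, and $L$ is about $0.67$. The constants $C$ and $m_0$ are not explicit. For $m<m_0$ we do not prove that the exponents satisfying \eqref{AGformula} form an interval.

Let us outline the proofs, which use no blow-up argument. In logarithmic coordinates each nodal zone of $u_p$ is close to an arch of some $\eta_a$, and $\tau(a)$ grows by about $\delta$ from one zone to the next. The number $n_j$ counts the zeros of a solution to the linearized equation. A pointwise inequality for positive solutions (Lemma \ref{lem:Z}) gives an exact comparison with \eqref{hill} in the zones where $H+j$ lies outside the first spectral band. In the other zones we follow a Pr\"ufer angle.

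Averaging, Floquet theory and discrete WKB estimates are classical tools. Index counts along periodic solutions also appear in the theory of Delaunay surfaces \cite{BLR}. The test function $|w|^{(p+1)/2}$ of Lemma \ref{lem:band} is the one behind the Felli-Schneider threshold \cite{FS}. Du \cite{Du} combined a function of this type with a Pohozaev inequality in the case $m=1$.

Section \ref{sec:2} describes the profile of $u_p$. Theorem \ref{teo:main} is proved in Section \ref{sec:3}, and Theorems \ref{teo:explicit} and \ref{teo:sharp} in Section \ref{sec:4}. The Appendix collects the facts we need on smooth dependence and on Hill's equation.

Unless otherwise stated, the positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $N$ and $\alpha$.

\section{The profile of $u_p$ via a family of periodic solutions}\label{sec:2}

Let $U$ solve the radial equation with $U(0)=1$, so that $u_p$ is a rescaling of $\pm U$ restricted up to its $m$-th zero. The function $w(s)=e^{Hs}U(e^s)$ satisfies
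\begin{equation}\label{w}
w''=(H^2-q)w,\qquad q=e^{\delta s}|w|^{p-1}.
\end{equation}
Let $z_1<z_2<\dots$ be its zeros and $z_0=-\infty$. We call $(z_{k-1},z_k)$ the $k$-th zone. Set
\[
G=\frac{qw^2}{1+\e},\qquad E=(w')^2-H^2w^2+G,\qquad \xi=\frac{w'}w,\qquad P=\xi^2+q-H^2 .
\]
Then
\begin{equation}\label{ids}
E'=\delta G,\qquad G'=\big(\delta+(p+1)\xi\big)G,\qquad \xi'=-P,\qquad Pw^2=E+\e G .
\end{equation}
Since $E(-\infty)=0$, both $E$ and $P$ are positive. Hence $\xi$ decreases from $H$ to $-\infty$ in the first zone, and from $+\infty$ to $-\infty$ in each of the others.

We define the \emph{amplitude} $a(s)>0$ and the function $y(s)$ by
\[
a^\e(a+H^2)=\frac{e^{\delta s}E^\e}{1+\e},\qquad y=\frac{a\,w^2}E .
\]
The amplitude increases and $a(-\infty)=0$. These definitions give
\begin{gather}
\xi^2=\frac ay+H^2-(a+H^2)y^\e,\label{y}\\
q=(1+\e)(a+H^2)y^\e,\qquad yP=a+\e(a+H^2)y^{1+\e}.\label{Q}
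\end{gather}
Equation \eqref{y} determines $y=y(a,\xi)\in(0,1]$, which is even in $\xi$ and nondecreasing in $a$. Therefore $q=Q(a,\xi)$ for a function $Q$ with $\partial_aQ>0$. Logarithmic differentiation and \eqref{ids} yield
\begin{equation}\label{a'}
\Big(\e+\frac a{a+H^2}\Big)a'=\delta\,yP=-\delta\,y(a,\xi)\,\xi' .
\end{equation}

A multiple of $\eta_a$ solves \eqref{w} with $\delta=0$. For this solution the amplitude is the constant $a$, and $y=\eta_a^2$. Consequently
\begin{equation}\label{inty}
\int_\R y(a,\xi)\,d\xi=\int_0^{T(a)}\big((\eta_a')^2-\eta_a\eta_a''\big)ds=\sigma(a).
\end{equation}
From the definition of $\sigma$ we have $\sigma(a)\asymp\sqrt{a+\e}$ and $0\le\sigma'\le\sigma/(2a)$. Thus $\tau(a)\le Ca$ for all $a$, and
\begin{equation}\label{tau}
\tau\asymp a^{1/2},\qquad\tau'\asymp a^{-1/2},\qquad|\tau''|\le Ca^{-3/2}\qquad\text{for }a\ge c .
\end{equation}

The goal of this section is to locate the amplitudes $a_k=a(z_k)$.

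\begin{proposition}\label{prop:ampl}
For every $p\in(1,p_\alpha)$ and $k\ge1$,
\[
\e\,a_k\le k\delta\,\sigma(a_k)\qquad\text{and}\qquad|\tau(a_k)-k\delta|\le C\delta .
\]
\end{proposition}

\subsection{The proof of Proposition \ref{prop:ampl}}

We first study one bounded zone. For later use we include the linearized equation
\begin{equation}\label{lin}
\phi''=(\ka^2-pq)\phi .
\end{equation}
In the variable $\zeta=-\xi\in\R$, equations \eqref{a'} and \eqref{lin} read
\begin{equation}\label{system}
\frac{d\tau(a)}{d\zeta}=\delta\,\frac{y(a,\zeta)}{\sigma(a)},\qquad
\frac d{d\zeta}\binom\phi{\phi'}=\frac1P\binom{\phi'}{(\ka^2-pQ)\phi}.
\end{equation}
Let $a$ and $a_+$ be the amplitudes at the left and right ends of the zone. Let $M$ be the matrix which carries the vector
\[
(X,Y)=\big(a(s)^{1/4}\phi,\ a(s)^{-1/4}\phi'\big)
\]
from the left end to the right one. Let $M_0(a)$ be the same matrix when $\delta$ is replaced by $0$, that is, the matrix of \eqref{hill} on $(0,T(a))$. We write
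\[
h=\frac\delta{\sqrt a},\qquad\lambda=\frac{\ka^2}a .
\]

\begin{lemma}\label{lem:zone}
Suppose that $\ka\ge H$, that $\lambda$ is bounded and that $h$ is small. Then, with constants depending also on the bound for $\lambda$,
\[
\tau(a_+)-\tau(a)=\delta\big(1+O(h^2)\big),\qquad M=M_0(a)+O\big(h(\e+\lambda)+h^2\big).
\]
\end{lemma}

\begin{proof}
Rescaling $s$ we reduce to $a=1$, with $(H^2,\ka^2,\delta)$ replaced by $(H^2/a,\lambda,h)$. By the Appendix, the solution of \eqref{system} depends smoothly on $(\e,H^2/a,\lambda,h)$, also where these parameters vanish.

Write the first equation as $dt/d\zeta=h\,\Pi(t,\zeta)$. The function $\Pi$ is even in $\zeta$, and $\int_\R\Pi\,d\zeta=1$ by \eqref{inty}. With $t_0=t(0)$ we obtain
\[
t(+\infty)-t(-\infty)=h+h^2\int_\R\partial_t\Pi(t_0,\zeta)\int_0^\zeta\Pi(t_0,\zeta')\,d\zeta'\,d\zeta+O(h^3).
\]
The outer integrand is odd, so the first claim follows.

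For the second claim it suffices, by Taylor's formula, to check that $\partial_hM=0$ when all four parameters vanish. If $\e=H=\ka=0$, then $a(s)=e^{hs}$, and the zone lies between two consecutive zeros of a solution to $\phi''+a\phi=0$. In the variable $S=\int\sqrt a\,ds$ we have $X_{SS}+(1+O(h^2))X=0$. Hence $(X,X_S)$ is carried by $-I+O(h^2)$. At both ends $X_S=Y+(h/4+O(h^2))X$, so $M=-I+O(h^2)$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ampl}]
Integrate \eqref{a'} up to $z_k$. The monotonicity of $y$ and \eqref{inty} give
\[
\int_0^{a_k}\Big(\e+\frac b{b+H^2}\Big)db\le k\delta\,\sigma(a_k).
\]
This proves the first inequality, and also $a_k\le C(1+k\delta)^2$. The integrand is increasing and concave, and $\sigma(b)\ge\sigma(a_k)\sqrt{b/a_k}$ for $b\le a_k$. So the left side is at least $\sigma(a_k)\tau(a_k)/4$. In particular $\tau(a_1)\le4\delta$.

In the first zone $G'\le(N+\alpha)G$, whence $\delta G\le(N+\alpha)E$. At the point where $\xi=0$ we have $E/G=a/(a+H^2)$, and therefore $a_1\ge c\delta$. Since $\delta+2\e H=2+\alpha$, it follows that $\sigma(a_1)\ge c$.

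Now let $\psi(a,\zeta)=\sigma(a)^{-1}\int_0^\zeta y(a,\zeta')\,d\zeta'$, which goes from $-\frac12$ to $\frac12$ along a bounded zone. By \eqref{system}, $d\psi=\delta^{-1}d\tau+\partial_a\psi\,da$. The two terms of
\[
\partial_a\psi=\frac1\sigma\int_0^\zeta\partial_ay\,d\zeta'-\frac{\sigma'}\sigma\,\psi
\]
have opposite signs, and each is at most $\sigma'/(2\sigma)$ in modulus. Thus
\[
|\tau(a_k)-\tau(a_1)-(k-1)\delta|\le\frac\delta2\log\frac{\sigma(a_k)}{\sigma(a_1)} .
\]
This proves the second inequality as long as $a_k$ is bounded.

Fix a large constant $A$, and let $k_0$ be the first index with $a_{k_0}>A$. What we just proved gives $(k_0-1)\delta\le C$. Hence $a_{k_0}\le C$, and the inequality holds for $k\le k_0$. From $k_0$ on, Lemma \ref{lem:zone} applies. The increments of $\tau(a_k)$ are then at least $\delta/2$, so by \eqref{tau} the remaining errors add up to at most $C\delta^3\sum_{l\ge0}(1+l\delta)^{-2}\le C\delta$.
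\end{proof}

\section{Counting the singular eigenvalues}\label{sec:3}

The Morse index is governed by the radial eigenvalues $\widehat\Lambda$ of the linearized operator with weight $|x|^{-2}$. Put $\ka^2=H^2-\widehat\Lambda$. In the variables of Section \ref{sec:2} this eigenvalue problem is \eqref{lin} with $\phi\in H^1_0(-\infty,z_m)$, and we refer to $\ka>0$ itself as the eigenvalue. Three levels will play a role:
\[
\hk=(1+\e)H,\qquad\ka_\alpha=\hk+\frac\delta2=H+1+\frac\alpha2,\qquad\ka^\star=\ka_\alpha+d=H+2+\Big[\frac\alpha2\Big].
\]
We take the following statement from \cite{AG2}; see also \cite[Sections 3 and 4]{AG} and \cite[Proposition 3.1]{A2}.

\begin{proposition}\label{prop:known}
For every $p\in(1,p_\alpha)$ there are exactly $m$ eigenvalues in $[H,\infty)$. They are simple and satisfy
\[
\ka_1>\dots>\ka_{m-1}>\ka_\alpha>\ka_m>H .
\]
If $n(\ka)=\#\{i:\ka_i>\ka\}$, then $n_j=n(H+j)$. The solution $u_p$ is degenerate if and only if some $\ka_i-H$ is an integer.
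\end{proposition}

Let $\phi_\ka$ be the solution to \eqref{lin} asymptotic to $e^{\ka s}$ at $-\infty$. By Sturm's oscillation theorem, $n(\ka)$ is the number of its zeros in $(-\infty,z_m)$.

\subsection{The nodal zones outside the band}

The comparison with Hill's equation rests on the next inequality.

\begin{lemma}\label{lem:Z}
Let $w$ be any solution to \eqref{w} with $\delta\ge0$ and $E>0$, and let $\ka>\hk$. If a solution $\phi$ to \eqref{lin} is positive between two consecutive zeros of $w$, then
\[
Z:=\big(\ka^2+p(\xi^2-H^2)\big)\phi^2-(\phi')^2>0
\]
between these zeros. The same holds for $\phi_\ka$ in the first zone, if it is positive there.
\end{lemma}

\begin{proof}
A computation gives $Z'=2pP\phi\,(\phi'-\xi\phi)$. At a zero of $w$, the function $Z$ tends to $+\infty$ if $\phi\ne0$, and to $(p-1)(\phi')^2>0$ if $\phi=0$. In the first zone $Z(-\infty)=0$. So, if the claim fails, $Z$ has a nonpositive interior minimum. There $\phi'=\xi\phi$, and
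\[
Z=\big(\ka^2-pH^2+(p-1)\xi^2\big)\phi^2>0
\]
because $\hk^2>pH^2$. This is a contradiction.
\end{proof}

Let $\ka^+(a)$ and $\ka^-(a)$ be the principal (that is, largest) Neumann and Dirichlet eigenvalues of \eqref{hill} on $(0,T(a))$. They are the edges of the first band.

\begin{lemma}\label{lem:band}
We have $\ka_m>\hk$ and $\partial_a\ka^\pm>0$. Moreover
\begin{align}
\ka^-(a)^2&\ge\hk^2+\e(1+\e)a,\label{b1}\\
\ka^+(a)^2&\le p(1+\e)(a+H^2),\label{b2}\\
\ka^+(a)^2&\le\hk^2+p(1+\e)\,a\,\big(1+a/H^2\big)^{1+1/\e}.\label{b3}
\end{align}
\end{lemma}

\begin{proof}
In each zone, for any $\delta\ge0$, the function $v=|w|^{1+\e}$ satisfies
\[
v''+pqv=\big(\hk^2+\e(1+\e)\,a/y\big)v .
\]
Its restrictions to the first $m$ zones are test functions with disjoint supports, so $\ka_m>\hk$. For $\delta=0$ we get \eqref{b1}, since $y\le1$. Inequality \eqref{b2} says that $(\ka^+)^2\le\max pq_a$.

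To prove \eqref{b3} take $\delta=0$, and put $\chi=\e/(1+\e)$, $\Gamma=(1+a/H^2)y^\e$ and
\[
\varrho=(1+\e)\,\xi\,\Big(1-\frac{a/y}{\xi^2+\chi H^2}\Big).
\]
By \eqref{y}, $\varrho$ vanishes at both ends of the zone. Using $\xi'=-P$ and $y'=2\xi y$ we find
\[
\varrho'+\varrho^2+pq_a-\hk^2=\frac{(1+\e)H^2\,a/y}{(\xi^2+\chi H^2)^2}\Big((\chi-\e)\frac ay+\e(1+\chi)H^2(\Gamma-1+\chi)\Big).
\]
Here $\chi<\e$ and $\e(1+\chi)=p\chi$, while $\Gamma-1+\chi\le\chi\Gamma^{1/\chi}$ by Bernoulli's inequality. So the right side is at most
\[
p(1+\e)\frac ay\,\Gamma^{1/\chi}\le p(1+\e)\,a\,(1+a/H^2)^{1/\chi}.
\]
For the Neumann eigenfunction, with $\ka=\ka^+$, integration by parts gives
\begin{equation}\label{square}
0\le\int(\phi'-\varrho\phi)^2=\int\big(\varrho'+\varrho^2+pq-\ka^2\big)\phi^2,
\end{equation}
and \eqref{b3} follows.

Finally, in the variable $\xi$ the Rayleigh quotient for $(\ka^\pm)^2$ is
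\[
\int_\R\Big(\frac{pQ\phi^2}P-P\phi_\xi^2\Big)d\xi\ \Big/\int_\R\frac{\phi^2}P\,d\xi,\qquad P=\xi^2+Q-H^2 .
\]
Differentiating in $a$ at the eigenfunction we get
\[
\partial_a(\ka^\pm)^2\int\phi^2\,ds=\int\frac{\partial_aQ}P\,Z\,ds,
\]
which is positive by Lemma \ref{lem:Z}.
\end{proof}

Thus for each $\ka>\hk$ there are unique amplitudes $\ua<\oa$ with
\[
\ka^+(\ua)=\ka=\ka^-(\oa).
\]
By the Appendix, $\theta(\cdot,\ka)=0$ on $(0,\ua]$, $0<\theta<\pi$ on $(\ua,\oa)$, and $\theta=\pi$ on $[\oa,\infty)$.

\begin{lemma}\label{lem:out}
Let $\ka>\hk$.
\begin{enumerate}[\rm(i)]
\item If $a_k\le\ua$, then $\phi_\ka>0$ on $(-\infty,z_k]$. In particular $\ka_1<\ka^+(a_m)$.
\item If $a_k>\oa$, then $\phi_\ka$ vanishes somewhere in $(z_k,z_{k+1})$.
\item The closure of $l$ consecutive zones contains at most $l+1$ zeros of $\phi_\ka$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an amplitude $b$, and write the logarithmic derivative of the eigenfunction of $\ka^\pm(b)$ as a function $R(\xi)$. It satisfies
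\[
\big(\xi^2+Q(b,\xi)-H^2\big)R_\xi=R^2+pQ(b,\xi)-\ka^\pm(b)^2,
\]
and Lemma \ref{lem:Z} states that $R_\xi<p$. Along our solution $w$, the function $\varrho(s)=R(\xi(s))$ satisfies
\begin{equation}\label{transplant}
\varrho'+\varrho^2+pq=\ka^\pm(b)^2+\big(Q(a(s),\xi)-Q(b,\xi)\big)(p-R_\xi).
\end{equation}
The last term has the sign of $a(s)-b$.

(i) Take the Neumann eigenfunction and $b=\ua$. Then $R(\pm\infty)=0$, so $\varrho$ is continuous across the zeros of $w$. Looking at the extrema of $R$ we see that $\sup|R|<\ka$. Let $\rho=\phi_\ka'/\phi_\ka$. The difference $\rho-\varrho$ is positive near $-\infty$, and $(\rho-\varrho)'\ge-(\rho+\varrho)(\rho-\varrho)$ up to $z_k$. So it stays positive, and $\rho$ cannot diverge to $-\infty$.

(ii) Take the Dirichlet eigenfunction and $b=a_k$. Then $\varrho$ goes from $+\infty$ to $-\infty$ in $(z_k,z_{k+1})$. Suppose that \eqref{lin} at the level $\ka^-(b)$ had a solution positive on $[z_k,z_{k+1}]$, with logarithmic derivative $\rho$. As above $\varrho-\rho$ would stay positive, which is absurd. Hence the principal Dirichlet eigenvalue of this zone is at least $\ka^-(b)>\ka$, and Sturm's comparison theorem applies.

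(iii) The function $w'+\frac\delta{p-1}w$ solves \eqref{lin} at the level $H$. It has exactly one zero in each zone, because $\xi$ is monotone, and none at the points $z_k$. By Sturm's theorem it vanishes between any two zeros of $\phi_\ka$.
\end{proof}

\subsection{The nodal zones inside the band}

\begin{proposition}\label{prop:in}
There is $\delta_0>0$ such that, if $\ka\ge\ka^\star$ and $\delta\le\delta_0\ka$, then
\[
|n(\ka)-W(\ka)|\le C\qquad\text{and}\qquad W(\ka)\ge m-C\ka/\delta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the matrix $M_0$ on $[\ua,\oa]$.} For $\e=0$ we have $\ka^-=H$. By scaling, the Appendix and \eqref{b1}, we can therefore write
\[
\ka^+(a)^2=F^+(a),\qquad\ka^-(a)^2=H^2+\e F^-(a),\qquad F^\pm(a)=a\,f^\pm(\e,H^2/a),
\]
with $f^\pm$ smooth and positive on $[0,\infty)^2$.

We claim that $\ua\ge c\ka^2$ and $(F^\pm)'\ge c$ on $[\ua,\oa]$. If $\ka$ exceeds a large constant $K$, the first bound follows from \eqref{b2}. Then $H^2/a$ is small, which gives the second. If $\ka\le K$, we require $\delta_0\le1/K$, so that $\delta\le1$ and $\e\ge c$. Since $\ka\ge\hk+d$, the bounds \eqref{b1} and \eqref{b3} confine $[\ua,\oa]$ to a fixed compact subset of $(0,\infty)$. The claim then follows from $\partial_a\ka^\pm>0$.

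As a consequence $\ua\asymp\e\oa\asymp\ka^2$. On $[\ua,\oa]$ we have
\[
\e\le C\lambda,\qquad\lambda\le C,\qquad h\le C\delta_0,\qquad|(F^\pm)''|\le Ca^{-3}.
\]
Put $\nu_1=1-\ua/a$, $\nu_2=1-a/\oa$ and $\mu=\nu_1\nu_2$. In \eqref{factor} write $\ka^\pm(a)^2-\ka^2$ as integrals of $(F^\pm)'$. This gives
\[
M_0=\begin{pmatrix}\cos\theta&\beta\\-\gamma&\cos\theta\end{pmatrix},\qquad\gamma=\lambda\nu_1\gamma_2(a),\qquad\beta=\lambda\nu_2\beta_2(a),
\]
where $\beta_2,\gamma_2\asymp1$ have bounded variation and derivatives $O(1/a)$. By compactness $(\ka^+)^2-(\ka^-)^2\ge ca$, whence $\nu_1+\nu_2\ge2c_1$ for a constant $c_1\in(0,\frac12)$. Moreover
\begin{equation}\label{theta}
\sin\theta=\sqrt{\beta\gamma}\asymp\lambda\sqrt\mu,\qquad|\partial_a\theta|\le\frac{C\lambda}{a\sqrt\mu},\qquad\pi-\theta\le C\lambda .
\end{equation}
For the second estimate differentiate $\sin\theta$ where $|\cos\theta|\ge\frac12$. Elsewhere $\lambda\asymp1$, and we differentiate $\cos\theta=D$. The third estimate holds because $M_0$ is close to $-I$ when $\lambda$, and hence $\e$ and $H^2/a$, are small.

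By \eqref{theta} the total variation of $\theta(\cdot,\ka)$ is bounded. Also $\int_0^\infty(\pi-\theta)\tau'\,da\le C\ka$ by \eqref{tau}, which is the second assertion. In view of Proposition \ref{prop:ampl},
\[
\sum_{k=1}^m\theta_k=\pi W(\ka)+O(1),
\]
where a subscript $k$ denotes evaluation at $a_k$. Lemma \ref{lem:out} takes care of the indices with $a_k\notin(\ua,\oa)$, and allows us to discard any bounded number of zones. It remains to show that, over consecutive indices with $a_k\in(\ua,\oa)$, the number of zeros of $\phi_\ka$ is $\pi^{-1}\sum\theta_k+O(1)$.

\smallskip
\emph{Step 2: the Pr\"ufer angle.} For these indices Lemma \ref{lem:zone} gives
\[
\frac{a_{k+1}}{a_k}-1\asymp h_k,\qquad M=M_0(a_k)+O(h_k\lambda_k+h_k^2).
\]
Given $r>0$, define $\Theta$ by requiring $(rX,Y)$ to be a positive multiple of $(\sin\Theta,\cos\Theta)$, with the determination for which $[\Theta/\pi]$ counts the zeros of $\phi_\ka$. A change of $r$ moves $\Theta$ by less than $\pi/2$, and
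\[
\frac{\partial\Theta}{\partial\log r}=\frac12\sin2\Theta .
\]
For $r=r_k:=\sqrt{\gamma_k/\beta_k}$ the matrix $M_0(a_k)$ acts as a rotation. It increases $\Theta$ exactly by $\theta_k$: since $\ka>\ka^-(a_k)$, it sends $\Theta=0$ into $(0,\pi)$. By continuity in $h$, the matrix $M$ increases $\Theta$ by
\begin{equation}\label{step}
\theta_k+O\big((h_k\lambda_k+h_k^2)\mu_k^{-1/2}\big),
\end{equation}
provided that $h_k/\mu_k$ is small. Over such indices these errors add up to at most
\[
C\int_{\ua}^{\oa}(\lambda+h)\,\mu^{-1/2}\,\frac{da}a\le C .
\]
We still have to account for the changes from $r_k$ to $r_{k+1}$. Where $\nu_1,\nu_2\ge c_1$, the variation of $\log r$ is bounded, so they contribute $O(1)$.

\smallskip
\emph{Step 3: the two edges.} Consider the range $\nu\le c_1$, where $\nu$ is $\nu_1$ or $\nu_2$. Here $h$ and $\lambda$ are comparable to their values at the edge, which we denote by the same letters, and $\nu$ moves monotonically by steps $\asymp h$. Let
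\[
\nu_*=\min\{c_1,(h/\lambda)^{2/3}\}.
\]
The ratio $h/\nu_*$ is small if $\delta_0$ is small.

Where $\nu\le\nu_*$ we keep $r$ fixed, equal to $\nu_*^{1/2}$ near $\ua$ and to $\nu_*^{-1/2}$ near $\oa$. Then $r\beta$, $\gamma/r$ and $\sin\theta$ are all $O(\lambda\sqrt{\nu_*})$. So each step increases $\Theta$ by
\[
\theta_k+O\big(\lambda\nu_*^{1/2}+(h\lambda+h^2)\nu_*^{-1/2}\big).
\]
There are $O(\nu_*/h)$ such steps, and the total error is $O(1)$.

The range $\nu_*<\nu\le c_1$ is empty unless $\nu_*=(h/\lambda)^{2/3}$. In it, let $\Theta_k$ be the angle at $z_k$ for $r=r_k$, and write $\nu$ for $\nu(a_k)$. Now $\log r$ equals $\pm\frac12\log\nu$ plus a function with increments $O(h)$, and $\sum h^2\nu^{-2}\le Ch/\nu_*\le C$. Hence the changes of $r$ contribute
\[
\pm\frac14\sum\omega_k\sin2(\Theta_k+\theta_k)+O(1),\qquad\omega=\frac{\delta\,\partial_a\log\nu}{\tau'} .
\]
By \eqref{theta} and \eqref{step}, both $\Theta_{k+1}-\Theta_k-\theta_k$ and $\theta_{k+1}-\theta_k$ are $O(h/\nu)$. Therefore
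\[
2\sin\theta_k\,\sin2(\Theta_k+\theta_k)=\cos(2\Theta_k+\theta_k)-\cos(2\Theta_{k+1}+\theta_{k+1})+O(h/\nu).
\]
By Step 1 and \eqref{tau}, the numbers $\omega_k/\sin\theta_k$ are $O(h\lambda^{-1}\nu^{-3/2})$, and their increments are $O(h^2\lambda^{-1}\nu^{-5/2})$. Summation by parts bounds the oscillating sum, over any interval of indices, by
\[
Ch\lambda^{-1}\nu_*^{-3/2}+C\sum h^2\lambda^{-1}\nu^{-5/2}\le Ch\lambda^{-1}\nu_*^{-3/2}=C .
\]
We have used at most five ranges, and passing from one to the next costs $O(1)$. This concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Both $n$ and $W$ are nonincreasing in $\ka$. Applying Proposition \ref{prop:in} at the level $\max\{\ka,\ka^\star,(2+\alpha)/\delta_0\}$ we get
\begin{equation}\label{rough}
m-C\ka/\delta\le n(\ka),\,W(\ka)\le m\qquad\text{for all }\ka\ge H .
\end{equation}
Let $\ka=H+j$. If $\delta>\delta_0\ka$, then \eqref{main1} follows from \eqref{rough}. If $\delta\le\delta_0\ka$ and $\ka\ge\ka^\star$, it is Proposition \ref{prop:in}. In the remaining case $\ka\le\ka_\alpha$, so $n(\ka)\ge m-1$. We may assume $\delta_0\ka_\alpha\le1$, and then $\e\ge c$. By \eqref{b1}, $\theta(a,\ka)=\pi$ for $a\ge C\delta$. Since $\tau(a)\le Ca$, we get $W(\ka)\ge m-C$, and \eqref{main1} is proved.

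By \eqref{b2}, \eqref{tau}, Proposition \ref{prop:ampl} and Lemma \ref{lem:out}(i), both $n_j$ and $W(H+j)$ vanish for $j\ge C(1+m\delta)$. On the other hand $n_0=m$, and \eqref{rough} gives $n_j\ge m/2$ for $H+j\le c\,m\delta$. As $N_j\asymp(1+j)^{N-2}$, we obtain \eqref{main3}. Summing \eqref{main1} bounds the left side of \eqref{main2} by $C(1+m\delta)^{N-1}$, so \eqref{main2} follows from \eqref{main3}.
\end{proof}

\section{Nondegeneracy and the threshold exponent}\label{sec:4}

The second condition in \eqref{range} means that $\hk\ge H+\lceil\alpha/2\rceil$. Under this condition, Proposition \ref{prop:known} and the bound $\ka_m>\hk$ leave only three possibilities:
\begin{enumerate}[(a)]
\item $\ka_1<\ka^\star$, and then \eqref{AGformula} holds and $u_p$ is nondegenerate;
\item $\ka_1=\ka^\star$, and then \eqref{AGformula} holds and $u_p$ is degenerate;
\item $\ka_1>\ka^\star$, and then the Morse index exceeds the value in \eqref{AGformula}.
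\end{enumerate}

\begin{proof}[Proof of Theorem \ref{teo:explicit}]
The first condition in \eqref{range} reads $m\delta\le\frac d8\sqrt{\frac{2+\alpha}{N+\alpha}}$. In particular $\delta\le\frac18$, so $\e H\ge\frac{15}{16}(1+\frac\alpha2)$. It follows that
\[
\chi=\frac\e{1+\e}\ge\frac{15}{16}\,\frac{2+\alpha}{N+\alpha},\qquad r:=\frac d{\e H}\le\frac{16}{15}.
\]
The Cauchy-Schwarz inequality gives $\sigma(a)\le4\sqrt{a+\chi H^2/3}$. Writing $a_m=\chi H^2t$, we deduce from Proposition \ref{prop:ampl} that
\[
\frac t{\sqrt{t+1/3}}\le\frac{4m\delta}{\e H\sqrt\chi}\le0.52\,r<0.56 .
\]
This forces $t<2/3$. Hence $t\le0.52\,r<0.56$, and $te^t<r$. By \eqref{b3},
\[
\ka^+(a_m)^2-\hk^2\le p\,\e H^2\,te^t<pHd<2\hk d .
\]
Lemma \ref{lem:out}(i) now gives $\ka_1<\hk+d<\ka^\star$, so we are in case (a).
\end{proof}

To prove Theorem \ref{teo:sharp} we need the derivative of $\ka_1$ with respect to $p$. Let $\phi>0$ be the eigenfunction of $\ka_1$ with $\int\phi^2=1$, and let $Z>0$ be as in Lemma \ref{lem:Z}.

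\begin{lemma}\label{lem:der}
For every $m\ge1$ and $p\in(1,p_\alpha)$,
\[
-\partial_p\ka_1^2\ge\int_{-\infty}^{z_m}\Big(\frac{\e H}\delta\,E-\frac G2\Big)\frac{qZ}{P^2w^2}\,ds-\int_{-\infty}^{z_m}q\phi^2\,ds .
\]
\end{lemma}

\begin{proof}
A dot denotes $-\partial_p$ at fixed $s$ and $\alpha$, so that $\dot\delta=H$. The zeros of $w$ are simple. Hence $z_m$ is a $C^1$ function of $p$, and so is $q$ as an element of $L^1$ on left half-lines. The usual perturbation formula gives
\[
-\partial_p\ka_1^2=\int(p\dot q-q)\phi^2+\dot z_m\,\phi'(z_m)^2 .
\]
Define
\begin{gather*}
g=\frac{\dot\xi}P=\frac{w\dot w'-w'\dot w}{Pw^2},\\
\ell=\frac{\dot q+gq'}q=Hs-\log|w|+\delta g+(p-1)\frac{(q-H^2)w\dot w+w'\dot w'}{Pw^2}.
\end{gather*}
The functions $g$ and $\ell+\log|w|$ are continuous, and $g(z_m)=\dot z_m$. The expansion of $U$ at the origin shows that $g$ and $\ell$ are bounded near $-\infty$. From $\xi'=-P$ and $(Pw^2)'=q'w^2$ we obtain, in each zone,
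\[
g'=-\frac{q\ell}P,\qquad(Pw^2\ell)'=(H-\xi)Pw^2 .
\]
Let $J=(\phi')^2+(pq-\ka_1^2)\phi^2=pP\phi^2-Z$. Then $J'=pq'\phi^2$ and $\dot z_m\phi'(z_m)^2=\int(gJ)'$. Therefore
\begin{equation}\label{der}
-\partial_p\ka_1^2=\int\frac{q\ell}P\,Z-\int q\phi^2 .
\end{equation}

To bound $\ell$ from below consider
\[
\Xi=Pw^2\ell+\frac1{p+1}\Big(E\log\frac GE+\e G\Big).
\]
The logarithmic singularities cancel, so $\Xi$ is continuous, and $\Xi(-\infty)=0$. By \eqref{ids},
\[
\Xi'=H(E+\e G)+\frac\delta{p+1}\Big(G\log\frac GE+E-G+\e G\Big)\ge\e HG=\frac{\e H}\delta\,E' .
\]
Since $E\log(G/E)\le G$, we conclude that $Pw^2\ell\ge\e HE/\delta-G/2$. We insert this in \eqref{der} and use $Z>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:sharp}]
Fix a small $\delta_1\in(0,\delta_0]$ such that the second condition in \eqref{range} holds for $\delta\le\delta_1$. If $\delta\ge\delta_1$, then \eqref{rough} gives $n(\ka^\star)\ge m-C$, so
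\[
m(u_p)\ge(m-1)\sum_{j=0}^{1+[\alpha/2]}N_j+m-C .
\]
For large $m$ this exceeds \eqref{AGformula}, and $\ka_1>\ka^\star$. Near $p_\alpha$ we have seen that $\ka_1<\ka^\star$. By (a)--(c), it suffices to prove the following for large $m$: every $p$ with $\delta\le\delta_1$ and $\ka_1=\ka^\star$ satisfies the expansion in (iii) and $\partial_p\ka_1<0$. Indeed such a $p$ is then unique.

Let $\ua$ correspond to $\ka=\ka^\star$. By Lemma \ref{lem:band}, $\underline t=\tau(\ua)$ is a smooth function of $p$ up to $p_\alpha$, so $\underline t=HL+O(\delta)$. Lemma \ref{lem:out}(i) gives $a_m>\ua$, whence $m\delta\ge\underline t-C\delta$. On the other hand $n(\ka^\star)=0$, so $W(\ka^\star)\le C$. The band $[\ua,\oa]$ stays in a compact set, and by \eqref{theta}
\[
\theta(\tau^{-1}(t),\ka^\star)\ge c\min\big\{1,\sqrt{t-\underline t}\,\big\}\qquad\text{for }t\ge\underline t .
\]
Thus $m\delta\le\underline t+C\delta^{2/3}$ if $\delta_1$ is small. It follows that $\delta\asymp1/m$ and $m\delta=HL+O(m^{-2/3})$, which is (iii).

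In particular $a_m$ and $q$ are bounded, and $\e\ge c$. Since $P\ge cq$ and $Z\le(pP+\ka_1^2)\phi^2$, Lemma \ref{lem:der} yields
\begin{equation}\label{last}
-\partial_p\ka_1^2\ge\frac c\delta\int\frac{qEZ}{P^2w^2}-C .
\end{equation}
Use \eqref{square} on $(-\infty,z_m)$, with the Neumann function $\varrho$ of \eqref{transplant} for $b=\ua/2$. Since $R_\xi$ is bounded and $\ka^+(b)\le\ka^\star-c$, we get
\[
\int_{\{a(s)>\ua/2\}}\phi^2\ge c .
\]
For large $m$, Proposition \ref{prop:ampl} shows that $a(s)\ge\ua/3$ in every zone meeting this set. In such a zone $E/(Pw^2)=a/(yP)\ge c$, and
\[
\int_{z_k}^{z_{k+1}}\frac{qZ}P\ge c\int_{z_k}^{z_{k+1}}\phi^2 .
\]
Indeed, by \eqref{system}, the ratio of these integrals depends continuously on $a_k$, on $p\le p_\alpha$ and on the normalized Cauchy data of $\phi$ at $z_k$. The data for which $\phi\ge0$ in the zone form a compact set, and on it the ratio is positive by Lemma \ref{lem:Z}, also when $\delta=0$.

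The integrand in \eqref{last} is nonnegative in all the other zones. Hence $-\partial_p\ka_1^2\ge c/\delta-C$, which is positive for large $m$.
\end{proof}

\section{Appendix}

We first justify the smooth dependence in \eqref{system}. Regard $a>0$, $\e\ge0$, $H^2\ge0$, $\ka^2$ and a small $\delta$ as independent parameters in a compact set, with $p=1+2\e$. By \eqref{y}, $y$ is comparable to $(1+\xi^2)^{-1}$, and $V=\log y\le0$ solves
\[
e^V(\xi^2-H^2)+(a+H^2)e^{(1+\e)V}-a=0 .
\]
At the solution, the derivative of the left side in $V$ is $yP\ge a$. All its partial derivatives in $(V,a,\e,H^2)$ are bounded uniformly in $\xi$. So the derivatives of $\log y$ with respect to $(a,\e,H^2)$ are bounded.

By \eqref{Q}, the coefficients of \eqref{system}, and each of their derivatives with respect to $a$ and the parameters, are then $O\big((1+\xi^2)^{-1}\log^l(2+\xi^2)\big)$ for some $l$. These bounds are integrable on $\R$. By the standard theorem on parameters, the solution of \eqref{system} is $C^\infty$ in its data and in the parameters, uniformly up to $\zeta=\pm\infty$.

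Next we recall some facts on Hill's equation \eqref{hill}, for which we refer to \cite{MW}. Since $q_a$ is symmetric about $T(a)/2$,
\[
M_0=\begin{pmatrix}D&\beta\\-\gamma&D\end{pmatrix},\qquad D^2+\beta\gamma=1 .
\]
As functions of $\ka^2$, the entries $\beta$ and $\gamma$ vanish exactly at the Dirichlet and at the Neumann eigenvalues on $(0,T(a))$, respectively. These zeros are simple, so they depend smoothly on the parameters. For large $\ka$ we have $\beta>0>\gamma$ and $D>1$.

The function $\eta_a'$ is a Neumann eigenfunction for $\ka=H$ with one zero. So $H$ is the second Neumann eigenvalue, and the second Dirichlet eigenvalue has $\ka^2<H^2$. Therefore, for $\ka\ge H$,
\begin{equation}\label{factor}
\beta=\frac{\ka^2-\ka^-(a)^2}a\,\beta_1,\qquad\gamma=\frac{\big(\ka^+(a)^2-\ka^2\big)(\ka^2-H^2)}{a^2}\,\gamma_1,
\end{equation}
where $\beta_1,\gamma_1$ are smooth positive functions of $(\e,H^2/a,\ka^2/a)$, also at $\e=0$ and $H=0$.

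Finally, $D\le-1$ for $H\le\ka\le\ka^-$, $D$ increases from $-1$ to $1$ on $[\ka^-,\ka^+]$, and $D\ge1$ for $\ka\ge\ka^+$. A positive periodic solution exists exactly when $\ka=\ka^+$.

\end{document}
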